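\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\corank}{corank}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}

\title{The Table Theorem for commuting nilpotent matrices by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\QQ(P)$ be the generic Jordan type among the nilpotent matrices that commute with a nilpotent matrix of Jordan type $P$. The Table Theorem of A.~Iarrobino, L.~Khatami, B.~Van Steirteghem and R.~Zhao arranges the fibre of $\QQ$ over $(u,u-r)$ in an $(r-1)\times(u-r)$ table whose $(k,\ell)$ entry has $k+\ell$ parts. We give a short, self-contained proof over any infinite field. Gaussian elimination produces the entries, a dimension count shows that they are distinct and lie in the fibre, and counting partitions by their diagonal hooks shows that there are no others. The same argument proves the more general Box Theorem of J.~Irving, T.~Ko\v{s}ir and M.~Mastnak, without the Burge correspondence. We also recover the explicit entries of the table.
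\end{abstract}

\tableofcontents

\section{Introduction.}

Let ${\sf k}$ be an infinite field. For a partition $P$ of $n$, write $\nu(P)$ for its number of parts and $J_P$ for the nilpotent Jordan matrix with block sizes $P$. Let $\CC_P$ be the algebra of $n\times n$ matrices commuting with $J_P$, and $\NN_P\subset\CC_P$ the set of its nilpotent elements. The variety $\NN_P$ is irreducible, so one Jordan type $\QQ(P)$ occurs on a dense open subset of it. This paper concerns the fibres of the map $\QQ$.

R.~Basili found the number of parts of $\QQ(P)$ \cite{Bas}, and P.~Oblak found its largest part \cite{Obl1}. T.~Ko\v{s}ir and P.~Oblak proved that any two parts of $\QQ(P)$ differ by at least two \cite{KO}. We call a partition with this last property \emph{stable}. For stable $Q$ with two parts, P.~Oblak conjectured the size of $\QQ^{-1}(Q)$ \cite{Obl2}, and R.~Zhao proposed its arrangement in a table \cite{Z}. A.~Iarrobino, L.~Khatami, B.~Van Steirteghem and R.~Zhao proved both conjectures.

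\begin{theorem}[Table Theorem, {\cite[Theorem 1.1]{IKVZ}}]\label{tablethm}
Suppose that $u>r\ge2$, and put $Q=(u,u-r)$.
\begin{enumerate}[i.]
\item Exactly $(r-1)(u-r)$ partitions $P$ satisfy $\QQ(P)=Q$.
\item They form a table $\mathcal T(Q)=(P_{k,\ell})$, indexed by $1\le k\le r-1$ and $1\le\ell\le u-r$, in which $P_{k,\ell}$ has $k+\ell$ parts.
\end{enumerate}
\end{theorem}

Their proof starts from the theorems of Basili and Oblak and proceeds by a long case analysis. They also conjectured an extension to all stable $Q$, for which we need some notation.

\begin{definition}[Key and indices]
The \emph{key} of a stable partition $Q=(q_1,\dots,q_m)$ is $(s_1,\dots,s_m)$, where $s_j=q_j-q_{j+1}-1$ for $j<m$ and $s_m=q_m$. An \emph{index} for $Q$ is a sequence of integers $I=(i_1,\dots,i_m)$ with $1\le i_j\le s_j$ for all $j$. We put $|I|=i_1+\dots+i_m$.
\end{definition}

\begin{theorem}[Box Theorem, \cite{IKM}]\label{boxthm}
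For every stable $Q$ there is a bijection $I\mapsto P_I(Q)$ from the set of indices for $Q$ onto $\QQ^{-1}(Q)$ such that $P_I(Q)$ has $|I|$ parts.
\end{theorem}

We call the array $\mathcal B(Q)=(P_I(Q))$ the \emph{box} of $Q$. Since $(u,u-r)$ has key $(r-1,u-r)$, Theorem \ref{tablethm} is the case $m=2$. J.~Irving, T.~Ko\v{s}ir and M.~Mastnak proved Theorem \ref{boxthm} using W.~H.~Burge's encoding of partitions as binary words \cite{Bur} and M.~Shayman's results on invariant subspaces. They determine the Jordan type of $J_P$ on the image of a generic element of $\NN_P$, and deduce a recursion for $\QQ(P)$. Theirs is the simplest earlier proof known to us; see \cite{Kos} for a recent survey.

Both proofs rest on a rule for computing $\QQ(P)$ from $P$. The proof given here needs no such rule. We work in $\NN_Q$, which is a vector space when $Q$ is stable, and we use the following test: if the matrices of type $P$ in $\NN_Q$ have codimension $\nu(P)-\nu(Q)$, then $\QQ(P)=Q$. The number $\nu(P)$ is the corank of such a matrix. So we only have to find subsets of $\NN_Q$ with the right corank and codimension, and Gaussian elimination provides one for each index.

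\begin{remark}[Relation to earlier work]
It was observed in \cite[Remark 4.12]{IKVZ} that the size of the box agrees with a count of partitions by diagonal hooks (Lemma \ref{hooklem} below). The loci of the partitions $P_I(Q)$ in $\NN_Q$ are the subject of a conjecture in \cite[Remark 4.13]{IKVZ}. For $m=2$, M.~Boij, A.~Iarrobino and L.~Khatami determined these loci in \cite{BIK1}, taking the Box Theorem as an input. Their paper contains the $2\times2$ case of our elimination, and Section \ref{tablesec} is a shortened form of calculations in \cite{BIK1,BIK2}. Counting the dimension of the commuting pairs with one Jordan type fixed goes back to \cite{Bar,Bas}. To our knowledge, what is new is to make this count from both sides, and so to deduce the Table and Box Theorems from the loci.
\end{remark}

\begin{example}
Table \ref{83table} displays $\mathcal T((8,3))$, computed from Theorem \ref{entrythm}. Exponents denote repeated parts.
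\end{example}

\begin{table}[ht]
\[
\begin{array}{|l|l|l|}
\hline
(8,3)&(8,2,1)&(8,1^3)\\ \hline
(5,3^2)&(4^2,2,1)&(4^2,1^3)\\ \hline
(5,2^3)&(4,3,2,1^2)&(4,3,1^4)\\ \hline
(5,2^2,1^2)&(5,2,1^4)&(5,1^6)\\ \hline
\end{array}
\]
\caption{The table $\mathcal T(Q)$ for $Q=(8,3)$.}\label{83table}
\end{table}

\subsubsection*{Overview.}
Section \ref{prelimsec} proves two standard lemmas. Section \ref{boxsec} contains the whole proof of Theorems \ref{tablethm} and \ref{boxthm}. It uses none of the results on $\QQ$ mentioned above, only linear algebra and basic facts about the dimension of varieties. Section \ref{tablesec}, which is not needed for that proof, computes the entries of $\mathcal T(Q)$ and recovers the explicit form of the Table Theorem \cite[Theorems 3.12 and 3.19]{IKVZ}.

\section{Preliminaries and Background.}\label{prelimsec}

\subsection{The nilpotent commutator.}

We work over an algebraic closure $K$ of ${\sf k}$; we check below that this does not change $\QQ$. Let $R=K[[z]]$, and write $\ord f$ for the order of $f\in R$. The \emph{corank} of a square matrix is the codimension of its image. For a nilpotent matrix it is the number of Jordan blocks.

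Given $P=(p_1\ge\dots\ge p_\nu)$, identify $J_P$ with multiplication by $z$ on
\[
V=(R/z^{p_1})\,e_1\oplus\dots\oplus(R/z^{p_\nu})\,e_\nu .
\]
Then $\CC_P=\mathrm{End}_R(V)$. Writing $Me_j=\sum_h M_{hj}e_h$, its elements are the matrices such that
\begin{equation}\label{centeq}
M_{hj}\in R/z^{p_h},\qquad z^{p_h-p_j}\text{ divides }M_{hj}\text{ when }p_h>p_j .
\end{equation}

\begin{lemma}[cf.\ {\cite[Lemma 2.3]{Bas}}]\label{nilplem}
The variety $\NN_P$ is irreducible, and $\dim\NN_P=\dim\CC_P-\nu(P)$. If the parts of $P$ are distinct, then $\NN_P$ is the vector space of matrices \eqref{centeq} whose diagonal entries are divisible by $z$.
\end{lemma}

\begin{proof}
An element $M\in\CC_P$ is nilpotent exactly when it is nilpotent on $V/zV$. By \eqref{centeq}, $M$ is block lower triangular modulo $z$. There is one diagonal block for each distinct part of $P$, its size is the multiplicity of that part, and its entries are arbitrary. So $\NN_P$ is the product of a vector space and of the varieties of nilpotent matrices of these sizes. The nilpotent $h\times h$ matrices form an irreducible variety of codimension $h$, and the multiplicities add up to $\nu(P)$.
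\end{proof}

The variety of nilpotent $h\times h$ matrices is the image of the map $(g,N)\mapsto gNg^{-1}$, with $g$ invertible and $N$ strictly upper triangular. As ${\sf k}$ is infinite, its ${\sf k}$-points are dense. Hence the ${\sf k}$-points of $\NN_P$ are dense too, and $\QQ(P)$ is the same over ${\sf k}$ and over $K$.

\subsection{Diagonal hooks.}

\begin{lemma}[cf.\ {\cite[Remark 4.12]{IKVZ}}]\label{hooklem}
The number of pairs $(Q,I)$, where $Q$ is a stable partition of $n$ and $I$ is an index for $Q$, equals the number of partitions of $n$.
\end{lemma}

\begin{proof}
Cut a Ferrers diagram into its diagonal hooks, and record their arm and leg lengths. This identifies the partitions of $n$ with the pairs of sequences
\[
\alpha_1>\dots>\alpha_m\ge0,\qquad \beta_1>\dots>\beta_m\ge0\qquad(m\ge1)
\]
for which the hook lengths $q_j=\alpha_j+\beta_j+1$ add up to $n$. The partition $Q=(q_1,\dots,q_m)$ is stable. Put $\alpha_{m+1}=\beta_{m+1}=-1$. Then the key of $Q$ satisfies
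\[
s_j+1=(\alpha_j-\alpha_{j+1})+(\beta_j-\beta_{j+1})\qquad(1\le j\le m).
\]
For a given $Q$, choosing the two sequences therefore amounts to choosing the integers $i_j=\beta_j-\beta_{j+1}$ subject to $1\le i_j\le s_j$.
\end{proof}

\begin{example}
The stable partitions of $6$ are $(6)$, $(5,1)$ and $(4,2)$, with keys $(6)$, $(3,1)$ and $(1,2)$. They have $6+3+2=11$ indices in all, and $6$ has $11$ partitions.
\end{example}

\section{The box $\mathcal B(Q)$ for a stable partition $Q$.}\label{boxsec}

\subsection{Exchanging the two matrices.}

For partitions $P,Q$ of $n$, let $W(Q,P)$ be the set of matrices of Jordan type $P$ in $\NN_Q$. It is locally closed, being defined by the ranks of powers. The codimension of a subset of $\NN_Q$ is always taken in $\NN_Q$, and $\dim\emptyset=-\infty$.

\begin{lemma}[Exchange]\label{exchlem}
Suppose that $W=W(Q,P)$ contains an irreducible locally closed set $Z$ of codimension $\nu(P)-\nu(Q)$. Then $\QQ(P)=Q$, and $\dim(W\setminus Z)<\dim Z$.
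\end{lemma}

\begin{proof}
Let $X$ be the variety of commuting pairs $(A,B)$ with $A$ of type $Q$ and $B$ of type $P$. The group $GL_n$ acts on $X$ by conjugation. The stabilizer $H$ of $J_Q$ is open in the vector space $\CC_Q$, so it is connected.

For a nonempty $H$-invariant constructible set $F\subset W$, let $X_F\subset X$ consist of the conjugates of the pairs $(J_Q,B)$ with $B\in F$. The first projection maps $X_F$ onto the conjugacy class of $J_Q$, which has dimension $n^2-\dim\CC_Q$, and every fibre is conjugate to $F$. By Lemma \ref{nilplem},
\begin{equation}\label{dimeq}
\dim X_F=n^2-\nu(Q)-\codim F .
\end{equation}
For $F=W$ this gives $\dim X$. Computing $\dim X$ from the second projection as well, we get
\begin{equation}\label{exeq}
\nu(Q)+\codim W(Q,P)=\nu(P)+\codim W(P,Q).
\end{equation}
The left side is at most $\nu(P)$, because $Z\subset W$. Hence $\codim W(P,Q)=0$ and $\dim Z=\dim W$. Thus $W(P,Q)$ is dense in $\NN_P$, which means that $\QQ(P)=Q$. Also $X$ is irreducible, since it is the image of $GL_n\times W(P,Q)$.

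The closure $\overline Z$ of $Z$ in $W$ is an irreducible component of $W$, so the connected group $H$ preserves it. By \eqref{dimeq}, $\dim X_{\overline Z}=\dim X$. As $X$ is irreducible, the complement $X_{W\setminus\overline Z}$ has smaller dimension. So $\dim(W\setminus\overline Z)<\dim Z$, again by \eqref{dimeq}. Finally, $\dim(\overline Z\setminus Z)<\dim Z$.
\end{proof}

\subsection{Filling the box.}

We now apply Gaussian elimination to a matrix of $\NN_Q$, and sort the matrices by the orders $i_1,\dots,i_m$ of their pivots.

\begin{lemma}[Elimination]\label{elimlem}
Let $Q=(q_1,\dots,q_m)$ be stable. There are pairwise disjoint, irreducible, locally closed sets $Z_I\subset\NN_Q$, one for each index $I$, such that $Z_I$ has codimension $|I|-m$ and every matrix in $Z_I$ has corank $|I|$.
\end{lemma}

\begin{proof}
For $1\le i\le q_1$, let $U_i$ be the set of generators of the ideal $z^iR/z^{q_1}$. These sets are disjoint. Each $U_i$ is open and dense in its ideal, so it is irreducible of codimension $i-1$ in $zR/z^{q_1}$. If $m=1$, take $Z_{(i)}=U_i$.

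Let $m>1$, and argue by induction. Put $Q'=(q_2,\dots,q_m)$, which has key $(s_2,\dots,s_m)$, and write $V=Re_1\oplus V'$ accordingly. By Lemma \ref{nilplem}, the elements of $\NN_Q$ are the matrices
\[
M=\begin{pmatrix}a&b\\ c&M'\end{pmatrix},\qquad
a\in zR/z^{q_1},\quad b_j\in z^{q_1-q_j}R/z^{q_1},\quad c\in V',\quad M'\in\NN_{Q'},
\]
where $b=(b_2,\dots,b_m)$ is a row and $c$ is a column.

Fix $i$ with $1\le i\le s_1$, so that
\begin{equation}\label{gapeq}
q_1-i>q_2 ,
\end{equation}
and suppose that $a\in U_i$. Then $b_j=ax_j$ for a unique $x_j\in R/z^{q_1-i}$, which is a regular function of $(a,b)$. By \eqref{gapeq}, $x_j$ is divisible by $z^{q_2-q_j+1}$, and $z^{q_1-i}$ kills $V'$. So the matrix $cx=(c_hx_j)$ is well defined, and it lies in $\NN_{Q'}$ by Lemma \ref{nilplem}. Put
\[
S=M'-cx\in\NN_{Q'} .
\]
We claim that
\begin{equation}\label{corankeq}
\corank M=i+\corank S .
\end{equation}
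Indeed, $MV$ is generated by $Me_1=ae_1+c$ and the vectors $Me_j-x_jMe_1=Se_j$ for $j\ge2$ (with $x_j$ lifted to $R$). So the projection of $MV$ to $Re_1$ is $Rae_1$, which has codimension $i$. If $f\in R$ and $fae_1=0$, then $z^{q_1-i}$ divides $f$, and so $fc=0$. Hence $MV\cap V'=SV'$, and \eqref{corankeq} follows.

For an index $I=(i,I')$, where $I'$ is an index for $Q'$, define
\[
Z_I=\{M\in\NN_Q\mid a\in U_i\text{ and }S\in Z_{I'}\}.
\]
These sets are disjoint, and by \eqref{corankeq} the corank on $Z_I$ is $i+|I'|=|I|$. For fixed $a,b,c$, the map $M'\mapsto S$ is a translation of $\NN_{Q'}$. So we may use $(a,b,c,S)$ as coordinates on the locus $a\in U_i$. In these coordinates $Z_I$ is the product of $U_i$, a vector space, and $Z_{I'}$. It is therefore irreducible and locally closed, of codimension $(i-1)+(|I'|-(m-1))=|I|-m$.
\end{proof}

\begin{definition}
Since $Z_I$ is irreducible, the Jordan type is constant on a dense open subset $Z_I^\circ\subset Z_I$. We define $P_I(Q)$ to be this Jordan type.
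\end{definition}

\subsection{Completeness of the box.}

\begin{proof}[Proof of Theorems \ref{tablethm} and \ref{boxthm}]
Let $Q$ be a stable partition of $n$, let $I$ be an index for $Q$, and put $P=P_I(Q)$. By Lemma \ref{elimlem}, $P$ has $|I|$ parts, and $Z_I^\circ\subset W(Q,P)$ has codimension $\nu(P)-\nu(Q)$. So $\QQ(P)=Q$ by Lemma \ref{exchlem}.

If $P=P_{I'}(Q)$ for another index $I'$, then $Z_I^\circ$ and $Z_{I'}^\circ$ are disjoint subsets of $W(Q,P)$ of the same dimension. This contradicts Lemma \ref{exchlem}. Thus $P$ determines both $Q$ and $I$.

Consequently $(Q,I)\mapsto P_I(Q)$ is an injection from the set of pairs in Lemma \ref{hooklem} to the set of partitions of $n$. By that lemma it is a bijection. So every partition $P$ of $n$ lies in some box, necessarily that of $\QQ(P)$. This proves Theorem \ref{boxthm}. Taking $Q=(u,u-r)$ and $P_{k,\ell}=P_{(k,\ell)}(Q)$ gives Theorem \ref{tablethm}.
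\end{proof}

\begin{remark}
The proof also shows that $\QQ(P)$ is always stable, in every characteristic. By \eqref{exeq}, the locus of $P_I(Q)$ in $\NN_Q$ has codimension $|I|-m$, as predicted in \cite[Remark 4.13]{IKVZ}. The proof does not give the recursive rule for $\QQ(P)$ obtained in \cite{IKM}.
\end{remark}

\section{The table $\mathcal T(Q)$ when $Q=(u,u-r)$.}\label{tablesec}

Fix a cell $(k,\ell)$ of the table, and put
\[
v=u-r,\qquad t=\min\{k,\ \ell,\ r-k\}.
\]
For a partition $P$, let $\sigma_j(P)=\corank J_P^{\,j}=\sum_h\min\{p_h,j\}$. These numbers determine $P$: the multiplicity of $j$ as a part is $2\sigma_j-\sigma_{j-1}-\sigma_{j+1}$.

\subsection{Coranks of powers.}

\begin{proposition}[cf.\ \cite{BIK1,BIK2}]\label{corankprop}
For $j\ge1$ we have $\sigma_j(P_{k,\ell})=\min\{L_1,L_2,L_3,L_4\}$, where
\[
L_1=j(k+\ell),\qquad L_2=v+jk,\qquad L_3=u+(j-2)t,\qquad L_4=u+v .
\]
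\end{proposition}

\begin{proof}
The elements of $Z_{(k,\ell)}$ are the endomorphisms of $V$ induced by the matrices over $R$ of the form
\[
M=\begin{pmatrix}a&ax\\ c&y+cx\end{pmatrix},\qquad \ord a=k,\quad \ord y=\ell,\quad \ord x\ge r-k .
\]
By semicontinuity of rank, $\sigma_j(P_{k,\ell})$ is the least corank of $M^j$ on $V$ as $M$ varies. The cokernel of $M^j$ on $V$ is presented by the $2\times4$ matrix $(M^j\mid\mathrm{diag}(z^u,z^v))$. By the Smith normal form, its dimension is the least order of a $2\times2$ minor. Up to sign, these minors are $(ay)^j$, of order $L_1$; $z^{u+v}$, of order $L_4$; the first row of $M^j$ multiplied by $z^v$; and the second row multiplied by $z^u$.

Put $w=cx$. Each of $a,y,w$ has order at least $t$, and $M^2=(a+y+w)M-ay\,\mathrm{Id}$. By induction, $M^j\in z^{(j-1)t}RM+z^{jt}R\,\mathrm{Id}$. As $\ord(ax)\ge r$, the minors coming from the entries $(1,2)$, $(2,1)$ and $(2,2)$ of $M^j$ have order at least $u+(j-1)t>L_3$. It remains to show that the least possible order of the $(1,1)$ entry $f_j$ is
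\[
\mu=\min\{jk,\ r+(j-2)t\}=\min\{L_2,L_3\}-v .
\]

For $j=1$ this holds because $f_1=a$ and $k\le r-t$. Let $j\ge2$. From $f_0=1$ and $f_{j+1}=(a+y+w)f_j-ayf_{j-1}$ we see that $f_j$ is a homogeneous polynomial of degree $j$ in $a,y,w$, divisible by $a$, and that
\[
f_j\equiv a^j\pmod w,\qquad f_j\equiv aw(y+w)^{j-2}\pmod{a^2}.
\]
Every monomial of $f_j$ other than $a^j$ is divisible by $aw$, and $\ord(aw)\ge r$. Hence $\ord f_j\ge\mu$.

Now take $a=\alpha z^k$, $y=\eta z^\ell$, $x=\omega z^{r-k}$ and $c=1$, with $\alpha,\eta,\omega\in K^*$. The monomials $a^j$, $awy^{j-2}$ and $aw^{j-1}$ have coefficient $1$ in $f_j$. One of them has order $\mu$: the first if $t=k$, the second if $t=\ell<k$, and the third otherwise. So the coefficient of $z^\mu$ in $f_j$ is a nonzero polynomial in $\alpha,\eta,\omega$, and $\ord f_j=\mu$ for a suitable choice of these scalars.
\end{proof}

\subsection{The A rows and B/C hooks.}

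For $1\le h\le N$, let $[N]^h$ be the partition of $N$ into $h$ parts that differ by at most one. Then $\sigma_j([N]^h)=\min\{jh,N\}$, and $\sigma_j$ is additive on unions of partitions.

\begin{theorem}[cf.\ {\cite[Theorem 3.12]{IKVZ}}]\label{entrythm}
Put $q=\lceil v/t\rceil$ and $d=tq-v$.
\begin{enumerate}[(A)]
\item If $(q+1)(k-t)\le r-2t$, then $P_{k,\ell}=([u]^k,[v]^\ell)$.
\item If $(q+1)(k-t)>r-2t$, and either $d=0$ or $q(k-t)\ge r-2t$, then
\[
P_{k,\ell}=([v+2t]^t,\ [u-2t]^{k+\ell-t}).
\]
\item In the remaining case $\ell=t$, and
\[
P_{k,\ell}=([v+2t]^t,\ [u-2t-d(q-1)]^{k-d},\ (q-1)^d).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We use Proposition \ref{corankprop} and three comparisons:
\begin{gather*}
L_2<L_1\iff j\ell>v,\qquad\quad L_3<L_4\iff j\le q+1,\\
L_2-L_3=j(k-t)-(r-2t).
\end{gather*}
The last expression is nondecreasing in $j$. If $t=k$, we are in case (A). If $t=r-k<k$, then $L_2\ge L_3$ for all $j\ge1$, and we are in case (B). Otherwise $t=\ell$.

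\smallskip\noindent{\bf Case (A).}
Here $L_3\ge L_2$ for $j\le q+1$, and $L_3\ge L_4$ for larger $j$. So replacing $L_3$ by the larger number $u+j\ell$ does not change the minimum. This gives $\sigma_j=\min\{jk,u\}+\min\{j\ell,v\}$.

\smallskip\noindent{\bf Case (B).}
We have $L_2\ge\min\{L_1,L_3\}$ for all $j\ge1$. This was just noted for $t=r-k$. For $t=\ell$, the inequality $L_2<L_1$ forces $j\ge q+1$ if $d=0$, and $j\ge q$ if $d>0$; in either event $L_2\ge L_3$ by hypothesis. So we may replace $L_2$ by the larger number $v+2t+j(k+\ell-t)$. This gives
\[
\sigma_j=\min\{jt,\ v+2t\}+\min\{j(k+\ell-t),\ u-2t\}.
\]
Note that $k+\ell-t\le u-2t$, because $k+t\le r$ and $\ell\le v$.

\smallskip\noindent{\bf Case (C).}
Now $t=\ell$ and $d>0$, so $q\ge2$; also $q(k-t)<r-2t<(q+1)(k-t)$. Hence $\sigma_j$ equals $L_1$ for $j<q$, $L_2$ for $j=q$, $L_3$ for $j=q+1$, and $L_4$ for larger $j$. All parts of $P_{k,\ell}$ therefore lie between $q-1$ and $q+2$. The multiplicities of $q-1$, $q+1$ and $q+2$ are, respectively,
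\[
d,\qquad d+(r-2t)-q(k-t)>d,\qquad t-d .
\]
Remove the parts $[v+2t]^t=((q+2)^{t-d},(q+1)^d)$ and $(q-1)^d$. What is left consists of $k-d$ parts, each equal to $q$ or $q+1$, with sum $u-2t-d(q-1)$.
\end{proof}

\begin{remark}
The cells in case (A) make up the A rows of \cite{IKVZ}. The other cells with a given value of $t$ make up the $t$-th B/C hook. In column $\ell=t$, solving the inequalities of Theorem \ref{entrythm} for $k$ shows that this hook begins in row $t+\lceil(r-2t+1)/(q+1)\rceil$. When $d>0$, case (B) begins in row $t+\lceil(r-2t)/q\rceil$. These are the thresholds $k_t$ and $c_t$ of \cite{IKVZ}, so the two tables agree entry by entry.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bar}
V. Baranovsky: \emph{The variety of pairs of commuting nilpotent matrices is irreducible}, Transform. Groups 6 (2001) 3--8.

\bibitem{Bas}
R. Basili: \emph{On the irreducibility of commuting varieties of nilpotent matrices}, J. Algebra 268 (2003) 58--80.

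\bibitem{BIK1}
M. Boij, A. Iarrobino and L. Khatami: \emph{Jordan type stratification of spaces of commuting nilpotent matrices}, Linear Algebra Appl. (2025), arXiv:2409.13553.

\bibitem{BIK2}
M. Boij, A. Iarrobino and L. Khatami: \emph{Identifying partitions with maximum commuting orbit $Q=(u,u-r)$}, 2024, arXiv:2411.18340.

\bibitem{Bur}
W. H. Burge: \emph{A correspondence between partitions related to generalizations of the Rogers--Ramanujan identities}, Discrete Math. 34 (1981) 9--15.

\bibitem{IKVZ}
A. Iarrobino, L. Khatami, B. Van Steirteghem and R. Zhao: \emph{Nilpotent matrices having a given Jordan type as maximum commuting nilpotent orbit}, Linear Algebra Appl. 546 (2018) 210--260, arXiv:1409.2192.

\bibitem{IKM}
J. Irving, T. Ko\v{s}ir and M. Mastnak: \emph{A proof of the Box Conjecture for commuting pairs of matrices}, 2024, arXiv:2403.18574.

\bibitem{Kos}
T. Ko\v{s}ir: \emph{Jordan types for pairs of commuting nilpotent matrices: a survey}, 2026, arXiv:2606.02026.

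\bibitem{KO}
T. Ko\v{s}ir and P. Oblak: \emph{On pairs of commuting nilpotent matrices}, Transform. Groups 14 (2009) 175--182.

\bibitem{Obl1}
P. Oblak: \emph{The upper bound for the index of nilpotency for a matrix commuting with a given nilpotent matrix}, Linear Multilinear Algebra 56 (2008) 701--711.

\bibitem{Obl2}
P. Oblak: \emph{On the nilpotent commutator of a nilpotent matrix}, Linear Multilinear Algebra 60 (2012) 599--612.

\bibitem{Z}
R. Zhao: \emph{Commuting nilpotent matrices and normal patterns in Oblak's proposed formula}, preprint, 2014.

\end{thebibliography}
\end{document}
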